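# The Meissner boundary of a bosonic double ring lattice at arbitrary interaction strength

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Gross-Pitaevskii ground states of bosons on two coupled lattice rings threaded by different fluxes. Our results are proved for global minimizers, with no Ansatz, at every relative flux $0<\phi<\pi$. The boundary of the Meissner phase is a convex curve that is exactly straight up to an end point. Along the straight part the system passes continuously into an explicit biased-ladder state. Beyond the end point it enters the vortex phase directly. This transition is of first order in an explicit window of interactions, where vortices can only enter in large bundles, and it is continuous again at strong interactions. On long rings we also obtain the imbalance and the persistent current of the Meissner phase at any average flux.

## I. Introduction

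The two-leg ladder is the smallest lattice on which a magnetic field can create vortices. Its Meissner and vortex phases were predicted for Josephson arrays and bosonic chains [1,2] and observed with cold atoms [3]. Wei and Mueller [4] found a third, biased-ladder phase, using a two-mode Ansatz similar to one used for spin-orbit coupled gases [5]. Victorin, Hekking and Minguzzi [6] closed the ladder into a double ring and solved the discrete nonlinear Schrödinger equations (DNLSE) numerically. Their phase diagram, computed for 20 sites per ring at $\phi=\pi/2$, contains the three phases and a mesoscopic imbalance at half-integer average flux.

Other work has treated excitations [7,8], quantum fluctuations [9,10] and coupled continuous wires [11]. These studies use trial states, linearization, effective field theory or numerics. To our knowledge, none identifies the global minimizers of the mean-field energy at finite interaction.

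The order of the Meissner-vortex transition depends on the approximation used. Phase-only theories give a continuous transition [1,2]. The two-mode Ansatz gives a first-order one, since its mixing angle jumps [4]. DMRG data show a jump in the vortex density, read in [10] as a possible sign of first order.

In this work we prove that the full mean-field energy produces both behaviours, and we give an explicit sufficient condition for first order. The mechanism is the attraction between solitons with oscillating tails. It is known, through asymptotic and numerical arguments, from incommensurate crystals [12] and chiral magnets [13], where the same sequence of transitions is found. Our proofs also borrow the use of minimal configurations from Aubry-Mather theory [14], and the cutting and gluing of oscillating tails from fourth-order variational problems [15]. The results are stated in the main text and the longer proofs are given in the appendices.

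## II. The model

Each ring has $N_s$ sites. The mean-field energy is [6]

$$
E=-J\sum_{l,p}\big(\Psi^*_{l,p}\Psi_{l+1,p}e^{i\Phi_p}+{\rm c.c.}\big)-K\sum_l\big(\Psi^*_{l,1}\Psi_{l,2}+{\rm c.c.}\big)+\frac U2\sum_{l,p}|\Psi_{l,p}|^4 ,
$$

with $J,K,U>0$, $\Phi_{1,2}=\Phi\pm\phi/2$ and $n=N/N_s$ particles per rung. We fix $0<\phi<\pi$ and set

$$
C=\cos\tfrac\phi2,\quad S=\sin\tfrac\phi2,\quad T=S/C,\quad K_c=2JST,\quad g=Un/2 .
$$

Here $K_c$ is the Meissner boundary of the ideal gas.

Write $\Psi_{l,p}=\sqrt n\,e^{-i\Phi l}\psi_{l,p}$, with $\psi_{l,1}=(u_l+iv_l)/\sqrt2$ and $\psi_{l,2}=(u_l-iv_l)/\sqrt2$. The average flux then enters only through $\psi_{l+N_s}=e^{iN_s\Phi}\psi_l$. Up to a phase, a rung is described by the vector $X=(x,y,z)$, where

$$
x=|u|^2-|v|^2,\quad y=2\,{\rm Re}\,u^*v,\quad z=-2\,{\rm Im}\,u^*v,\quad \rho=|X|=|u|^2+|v|^2 .
$$

The rung current is $Kny$ and the imbalance is $\Delta=|\sum z|/\sum\rho$. We put $\nu=\rho-1$ and $w=\rho-x\ge0$. A prime denotes the next rung, $\nabla f=f'-f$ and $\{f\}=f+f'$. Positive constants $c,B$ may change from line to line but never depend on $N_s$ or $\Phi$.

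The Meissner state is $u=1$, $v=0$, so that $X=M\equiv(1,0,0)$. Its chemical potential is $\mu=g-K-2JC$. Measured from this state, $(E-\mu N)/n$ equals

$$
\Omega=\sum_l\Big[2J(C\rho-{\rm Re}\,t)+Kw+\frac g2(\nu^2+z^2)\Big],\qquad
t=C(u^*u'+v^*v')+S(v^*u'-u^*v').\tag{1}
$$

Note that $|t|\le\sqrt{\rho\rho'}$. An inequality holds *on all rings* if it holds for every $N_s$, every $\Phi$ and every field, normalized or not.

Optimizing the phases of the rungs replaces ${\rm Re}\,t$ by $|t|$. At fixed $\Phi$ this is possible on all bonds but one. We therefore define a *bulk ground state* as a translation-invariant distribution of uniformly bounded sequences $(X_l)$ that minimizes this reduced $\Omega$ per rung. Bulk ground states describe the limit $N_s\to\infty$ at given $\mu$, with $n$ the density of the Meissner state. A *vortex state* is one with rung currents, $\langle y^2\rangle>0$.

## III. Non interacting regime

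We first write the kinetic energy as a sum of squares. For $0<s\le1$ define

$$
\gamma=\arcsin(sS),\quad K_s=2JS\tan\gamma,\quad \alpha_\pm=\frac\phi4\pm\frac\gamma2,\quad \tau_\pm=\tan\alpha_\pm .
$$

Let $\eta_1=\nabla u-\tau_+\{v\}$ and $\eta_2=\nabla v+\tau_-\{u\}$. Expanding the squares and using $\sum\nabla y=0$ gives

$$
\mathcal K_s\equiv\sum\Big[\frac{2J\rho}{\cos\gamma}-2J\,{\rm Re}\,t-K_sx\Big]
=\frac{J}{\cos\gamma}\sum\big[\cos^2\!\alpha_+|\eta_1|^2+\cos^2\!\alpha_-|\eta_2|^2\big].\tag{2}
$$

Both squares vanish on the plane waves

$$
(u_l,v_l)=\frac{e^{\pm ik_sl}}{\sqrt2}\big(\sqrt{1+s},\ \pm i\sqrt{1-s}\big),\qquad \cos k_s=\frac{C}{\cos\gamma},\tag{3}
$$

which have $x=s$ and $\Delta=\sqrt{1-s^2}$. At $s=1$ we have $K_1=K_c$, $\tau_+=T$ and $\tau_-=0$. Hence

$$
\Omega=\sum\Big[JC|\nabla u-T\{v\}|^2+\frac JC|\nabla v|^2+(K-K_c)w+\frac g2(\nu^2+z^2)\Big].\tag{4}
$$

## IV. Weakly-interacting regime

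For $K+g<K_c$, the best normalized plane wave is (3), where $s$ is the unique solution of

$$
K+gs=K_s=\frac{2JS^2s}{\sqrt{1-S^2s^2}} .\tag{5}
$$

This is the biased-ladder state. Put $\xi=x-s$ and use $z^2=\rho^2-x^2-y^2$. Up to a constant and a multiple of $N$, the energy $E/n$ becomes

$$
\Omega_s=\mathcal K_s+\frac g2\sum V,\qquad V=2\nu^2-\xi^2-y^2 .\tag{6}
$$

This vanishes on (3). Since $\Omega_s$ is affine in $g$ and $\mathcal K_s\ge0$, the couplings for which $\Omega_s\ge0$ on all rings form an interval $[0,g_*(s)]$. In that interval (3) is an exact ground state of every ring on which it fits. The difficulty is that $V$ is indefinite and $\mathcal K_s$ has no gap.

**Theorem 1.** *If $s^2<2/3$, then $g_*(s)=0$. If $2/3<s^2\le1$, then $g_*(s)>0$, and for $0<g<g_*(s)$*

$$
\Omega_s\ge c\Big[\mathcal K_s+\sum(\nu^2+\xi^2+y^2)\Big]\quad\text{on all rings.}\tag{7}
$$

For the first claim, take the equal superposition of the two waves (3). It has $\eta=0$ and

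$$
\nu=s\cos2k_sl,\qquad \xi=\cos 2k_sl,\qquad y=-\sqrt{1-s^2}\,\sin2k_sl .
$$

Since $0<k_s<\pi/2$, the mean of $V$ is $(3s^2-2)/2<0$, while closing a long ring costs only $O(1)$. The second claim is proved in Appendix A.

The threshold $s^2=2/3$ is the one found within the Ansatz of [4]. Theorem 1 shows that it remains correct when all fields compete, uniformly in the system size. In particular, the bulk imbalance of the biased ladder cannot exceed $1/\sqrt3$ at any $U>0$.

## V. Mean field ground state phase diagram

### A. Position of the Meissner boundary

Let $K_M(g)$ be the smallest $K$ for which $\Omega\ge0$ on all rings. The function $\Omega$ is affine in $(K,g)$ and nondecreasing in both. Hence $K_M$ is convex and nonincreasing, and $K_M\le K_c$ by (4).

This is also the boundary at fixed $N$. Indeed, if $K<K_M$, a configuration with $\Omega<0$ can be repeated and inserted in a much longer Meissner background. Restoring the particle number and the boundary condition then costs $O(1/N_s)$.

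Three trial states give lower bounds. The first is the plane wave with $\rho=1$, $y=0$, small $z$ and optimal wavevector. It has

$$
\Omega/N_s=\tfrac12(K+g-K_c)z^2+O(z^4).
$$

The other two have the form $(u,v)=(\cos\vartheta,-\sin\vartheta)$, for which

$$
\Omega=\sum\big[f(\nabla\vartheta)+2K\sin^2\vartheta\big],\qquad f(a)=2J\big[C-\cos(a-\phi/2)\big].\tag{8}
$$

The helix $\nabla\vartheta=\phi/2$ has energy $K-2J(1-C)$ per rung. The single vortex $\vartheta=(\dots,0,\frac{\pi-\phi}2,\frac{\pi+\phi}2,\pi,\dots)$ has energy $4C[KC-J(2S-1)]$. Therefore

$$
K_M\ge K_c-g,\qquad
\frac{K_M}{K_c}\ge\max\Big(\frac{C}{1+C},\ \frac{2S-1}{2S^2}\Big)\ge\sqrt2-1 .\tag{9}
$$

For the last step, the first entry decreases with $\phi$, the second increases, and they meet at $\phi=\pi/2$.

On the line $K=K_c-g$ we have $\Omega=\Omega_1$. Writing $g_*=g_*(1)$, Theorem 1 and (9) give $0<g_*\le(2-\sqrt2)K_c$ and

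$$
K_M=K_c-g\quad(g\le g_*),\qquad K_M>K_c-g\quad(g>g_*).\tag{10}
$$

### B. Order of the transition

We call the transition *continuous* if the Meissner state is the only bulk ground state at $K_M$. By compactness, all bulk ground states then converge to it as $K\uparrow K_M$. Otherwise we call it *first order*. Our main result is the following.

**Theorem 2.**

*(a) For $0<g<g_*$ the transition is continuous. Just below $K_M$ the ground state is exactly the biased ladder (3), (5), with*

$$
\Delta^2\simeq\frac{2(K_M-K)}{K_c/C^2-g}.
$$

*(b) For $g>g_*$, every bulk ground state just below $K_M$ is a vortex state.*

*(c) If $g>g_*$ and*

$$
C\,(K_M+g-K_c)<2\sqrt{gK_M},\tag{11}
$$

*the transition is of first order. Both $\langle y^2\rangle$ and the chiral current per particle, $j_c=N^{-1}\partial_\phi E$, jump at $K_M$. Condition (11) holds whenever*

$$
g_*<g\le g_1\equiv K_c\Big(1+\frac{8}{5C^2}\Big).\tag{12}
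$$

*(d) There is a finite $g_2$ such that the transition is continuous for all $g>g_2$.*

Parts (b), (a), (c) and (d) are proved in Appendices B, C, D and E, respectively.

To check (12), consider the concave function $2\sqrt{gK}-C(K+g-K_c)$ on the rectangle $\frac25K_c\le K\le K_c$, $0\le g\le g_1$. By (9), this rectangle contains $(K_M,g)$. The function is nonnegative at $g=0$. It is positive at the other two corners because, with $a=g_1/K_c$,

$$
C^2a<4,\qquad C^2(a-\tfrac35)^2/a<C^2(a-1)=\tfrac85 .
$$

It is therefore positive for $0<g\le g_1$.

The window (12) is wide at every flux, since $g_1>4g_*$. At the flux $\phi=\pi/2$ used in [3,4,6], the straight part of the boundary is $K=\sqrt2J-Un/2$. The transition there is of first order at least for

$$
1.66\le Un/J\le11.8 .
$$

### C. Vortex bundles

At fixed $N$ a first-order transition can be spread out by phase coexistence. It is then seen in the way vortices enter the ring.

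Let $d_l=|X_l-M|$. For a small fixed $\delta$, call a rung a *core* if $d_l>\delta$, and *quiet* otherwise. A *gap* is a maximal run of at least $L$ quiet rungs. The arcs between gaps are *bundles*.

**Theorem 3.** *Under the hypotheses of Theorem 2(c), there are $\delta,L,c>0$ with the following property. Let $K=K_M-\epsilon$ with $\epsilon>0$ small, and take any state with $\Omega<0$, on any ring. Then the state contains cores. Either it has no gap, or its bundles contain on average at least $c\,n/\epsilon$ particles each.*

The proof is in Appendix D. The theorem applies in particular to the ground states of long rings at fixed $N$. In this window vortices cannot enter as isolated pairs, as they do in the ideal gas [6], or as a dilute lattice, as they do in phase-only theory.

## VI. Fate of the single vortex and persistent currents

We now fix $N$ and allow any average flux.

**Theorem 4.** *Let $g>0$. Suppose that $K>K_M(g)$, or that (5) holds with $2/3<s^2<1$ and $g<g_*(s)$. Then, for all sufficiently large $N_s$ and all $\Phi$, every ground state is exactly a plane wave.*

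The proof is in Appendix F. A plane wave with $k\in\Phi+2\pi\mathbb Z/N_s$ and optimal relative phase has energy per particle

$$
-2JC\cos k+2JSz\sin k-K\sqrt{1-z^2}+\tfrac g2(1+z^2).
$$

For $K>K_M$ the ground state takes the smallest allowed $|k|$. Minimizing over $z$ gives

$$
\Delta\Big(g+\frac K{\sqrt{1-\Delta^2}}\Big)=2JS|\sin k|,\qquad
\frac1N\frac{\partial E}{\partial\Phi}=2JC\Big(1-\frac{K_c}{K+g}\Big)k+O(k^3).\tag{13}
$$

When $\Phi$ is an odd multiple of $\pi/N_s$, the values $k=\pm\pi/N_s$ are degenerate and the current changes sign. There is no vortex, and

$$
\Delta=\frac{2\pi J\sin(\phi/2)}{(K+Un/2)\,N_s}+O(N_s^{-3}).
$$

This establishes the mesoscopic biased state of [6] throughout the Meissner phase and gives its size dependence. Equation (13) also shows that the imbalance is present at every $\Phi\notin2\pi\mathbb Z/N_s$.

## VII. Conclusions and outlook

As the repulsion grows, the Meissner phase is left first continuously towards the biased ladder, then discontinuously towards the vortex phase, and finally continuously towards the vortex phase. This holds at every flux $0<\phi<\pi$.

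Several questions remain open. We have not computed $g_*$ or $g_2$. We have not determined the order at $g=g_*$, or for $g\le g_2$ when (11) fails. We conjecture that equality in (11) marks the upper change of order. The internal structure of the vortex phase, and its boundary with the biased ladder at finite $g$, are also undetermined. All results concern the mean-field energy, and it would be interesting to know whether the same mechanism causes the jump seen at low filling in [10].

## Appendix A: Lower bound at weak coupling

We use the following consequence of compactness, a form of Finsler's lemma. Let $F_q$ and $G_q\ge0$ be Hermitian forms depending continuously on $q\in[-\pi,\pi]$. If $F_q$ is positive definite on the kernel of $G_q$ for each $q$, then $F_q+\Gamma G_q$ is uniformly positive definite for large $\Gamma$.

**Step 1: quantities controlled by the kinetic energy.** Define

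$$
e_1=\nabla\nu-sT\{y\},\qquad e_2=\nabla\xi-T\{y\},\qquad e_3=\nabla y+T\{\xi-s\nu\}.
$$

The vectors $a=(u+\tau_+v,\ v-\tau_-u)$ and $b=(u'-\tau_+v',\ v'+\tau_-u')$ satisfy $b-a=\eta$. The definitions of Sec. III give

$$
\sin2\alpha_\pm=T(\cos2\alpha_\pm\pm s),\quad \tau_++\tau_-=T(1-\tau_+\tau_-),\quad \tau_+-\tau_-=s(\tau_++\tau_-).
$$

With these relations one finds

$$
\begin{aligned}
e_1+e_2\cos2\alpha_+&=2\cos^2\!\alpha_+\,(|b_1|^2-|a_1|^2),\\
e_1-e_2\cos2\alpha_-&=2\cos^2\!\alpha_-\,(|b_2|^2-|a_2|^2),\\
(1-\tau_+\tau_-)\,e_3&=2\,{\rm Re}\,(b_1^*b_2-a_1^*a_2).
\end{aligned}\tag{A1}
$$

This system is invertible, because $\cos2\alpha_++\cos2\alpha_-=2C\cos\gamma>0$ and $\tau_+\tau_-<1$. Hence

$$
\sum|e|^2\le B\rho_{\max}\mathcal K_s .
$$

**Step 2: a quadratic inequality.** Consider a Fourier mode $e^{iql}$ of $(\nu,\xi,y)$ with $e=0$.

- If $q=0$, then $y=0$ and $\xi=s\nu$. Thus $V=(2-s^2)|\nu|^2$.
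- If $q\ne0$, then $e_1-se_2=0$ gives $\nu=s\xi$, and $e_2=e_3=0$ gives $y^2=-(1-s^2)\xi^2$. Thus $V=(3s^2-2)|\xi|^2$.

For $s^2>2/3$ the lemma applies. There is therefore an $\epsilon\in(0,\frac14]$ such that $V_\epsilon=V-\epsilon(\nu^2+\xi^2+y^2)$ obeys

$$
\sum V_\epsilon\ge-B\rho_{\max}\mathcal K_s ,\tag{A2}
$$

with $\epsilon$ and $B$ independent of $g$.

**Step 3: a bound on the density.** On a given ring, $\mathcal F=\mathcal K_s+g\sum V_\epsilon$ has a minimizer, because its quartic part is positive definite. Extend the minimizer to $l\in\mathbb Z$. Multiply its stationarity equation by $\chi_l^2\psi_l^*$, where $\chi_l=e^{-\kappa|l-l_0|}$ and $4J\sinh^2(\kappa/2)=g$. Summing and taking the real part gives

$$
\mathcal K_s[\chi\psi]+2g\sum\chi^2\big[(2-\epsilon)\nu\rho-(1+\epsilon)(\xi x+y^2)\big]=J\sum(\nabla\chi)^2\,{\rm Re}\,t .
$$

The first term is nonnegative, and the bracket is at least $\rho^2/2-3\rho$. Since $J(\nabla\chi)^2=g\chi\chi'$, the right side is at most $g\sum\chi^2\rho$. Thus $\sum\chi^2\rho^2\le7\sum\chi^2\rho$. By the Cauchy-Schwarz inequality,

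$$
\rho_{l_0}^2\le49\sum\chi^2=49\coth\kappa .
$$

It follows that $g\rho_{\max}=O(g^{3/4})$, uniformly in the ring. By (A2), $\min\mathcal F\ge0$ for small $g$. The identity

$$
2\Omega_s=\mathcal F+\mathcal K_s+g\epsilon\sum(\nu^2+\xi^2+y^2)
$$

then proves (7) for small $g$. For any other $g<g_*(s)$, write $\Omega_s$ as a convex combination of its values at a small coupling and at a larger one not exceeding $g_*(s)$. ∎

## Appendix B: Local stability and rung currents

### 1. Bond energy

Share the on-site terms of (4) equally between adjacent bonds, and minimize over the relative phase of two rungs. This gives a continuous bond energy $h(X,X')$, and $\Omega=\sum h$ when the phases are optimal. The map $(u,v)\to(u^*,-v^*)$ shows the mirror symmetry

$$
h(X,X')=h(PX',PX),\qquad P:\ y\to-y .
$$

Near $M$ we use the coordinates $(\nu,y,z)$. There $h$ is analytic, since $|t|\simeq C>0$. To first order $(u,v)=e^{i\theta}(1+\frac\nu2,\frac{y-iz}2)$, and the choice of $\nabla\theta$ cancels the imaginary part of the first square in (4). Up to cubic terms, $h$ equals

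$$
h_2=\frac{JC}4(\nabla\nu-T\{y\})^2+\frac J{4C}\big[(\nabla y)^2+(\nabla z)^2\big]+\frac14\big\{g\nu^2+(K-K_c)y^2+mz^2\big\},\tag{B1}
$$

where $m=K+g-K_c$.

Put $r=1-\cos q$. Twice the Fourier symbol of the $(\nu,y)$ block has diagonal entries $JCr+g$ and $JCr+K$, and off-diagonal entries $\pm iJS\sin q$. Its determinant is

$$
J^2r^2+JCm\,r+gK .\tag{B2}
$$

This block is positive definite for $m\ge0$, and the $z$ block is positive definite for $m>0$. So for $m>0$ there is a $\delta>0$ such that

$$
\sum h\ge c\sum d^2\quad\text{on rings with all }d_l\le\delta .\tag{B3}
$$

We use this $\delta$ to define cores. To *cut* a sequence at rung $l$ means to replace $X_l$ by $X_l,M,X_l$. For bounded $d_l$ this changes the energy by at most $Bd_l^2$.

### 2. Minimal sequences

A sequence is *minimal* if no change on finitely many rungs lowers its energy. Replacing one rung by $M$ in (1) shows that a bounded minimal sequence obeys

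$$
\tfrac g2(\nu_l^2+z_l^2)\le2J+4J\sup\rho .\tag{B4}
$$

This bounds $\sup\rho$, uniformly for $g$ bounded away from zero. The same bound holds for minimizers on rings with free $\Phi$.

Let $\omega$ be the infimum of $\Omega/N_s$ over all rings. Limits of translation averages of ring minimizers attain it. No invariant distribution does better, because a long segment can be closed at bounded cost. Thus bulk ground states exist and have energy $\omega$ per rung.

Every sequence in the support of a bulk ground state is minimal. Otherwise an improvement would apply to an open set of segments, which occurs with positive density, and $\omega$ could be lowered. At $K=K_M$ we have $\omega=0$. The same argument then shows that no segment is improved by another with the same end points and *any* length. We call such sequences *strongly minimal*.

With optimal phases, a minimal sequence solves the stationary DNLSE, which is an invertible second-order recursion. If two consecutive rungs equal $M$, the whole sequence is therefore the Meissner state.

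### 3. Proof of Theorem 2(b)

Let $K=K_M$ and $g>g_*$, so that $m>0$. We claim that

$$
y=y'=0\quad\Longrightarrow\quad h(X,X')>0\ \text{ unless }X=X'=M .\tag{B5}
$$

On such bonds $h$ is symmetric, so the two-rung ring gives $h\ge0$. Suppose $h=0$. That ring is then a minimizer. Since $y=0$, it has the form

$$
\psi_{l,p}=e^{ikl}\big[a_p+(-1)^lb_p\big]
$$

with real $a_p,b_p$.

The replacement $b_p\to ib_p$ preserves the quadratic terms of $\Omega$, which are diagonal in momentum. It lowers the quartic term by $4g\sum_pa_p^2b_p^2$ per rung. Hence $a_pb_p=0$, and each ring carries a single momentum. The DNLSE then makes $\psi_{l,2}$ proportional to $\psi_{l,1}$, so $X=X'$.

It remains to treat $X=X'$. If $z=0$, then $h=Kw+g\nu^2/2$, which vanishes only at $M$. Otherwise put $\zeta=z^2/\rho^2$ and $F(a)=1/(1+\sqrt{1+a})$. We have

$$
|t|=C\rho\sqrt{1+T^2\zeta},\quad w\ge\rho\big(1-\sqrt{1-\zeta}\big),\quad \nu^2+z^2\ge2\rho\big(\sqrt{1+\zeta}-1\big).
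$$

Let $\beta=K/K_c$. Since $F$ is convex and $g>K_c-K$,

$$
\frac{h}{\rho\zeta}\ge KF(-\zeta)+gF(\zeta)-K_cF(T^2\zeta)>K_c\big[F((1-2\beta)\zeta)-F(T^2\zeta)\big].
$$

By (9), $1-2\beta\le\frac{1-C}{1+C}\le T^2$. As $F$ decreases, the last bracket is nonnegative. This proves (B5).

For $K$ slightly below $K_M$ we still have $h\ge0$ on bonds with $y=y'=0$ in the range allowed by (B4). Near $(M,M)$ this follows from (B3), and elsewhere from compactness. Since $\omega<0$, every bulk ground state has $\langle y^2\rangle>0$. ∎

## Appendix C: The biased ladder up to the end point

Fix $0<g<g_*$. The transition is continuous by (7) at $s=1$. We show that $\Omega_s\ge0$ on all rings when $s$ is close to 1.

**Fields close to $M$.** As $s\to1$ and $\max d_l\to0$, Eq. (A1) gives

$$
|e_1|\le2|\eta_1|+o(|\eta|),\quad |e_3|\le2|\eta_2|+o(|\eta|),\quad e_1-e_2=o(|\eta|).
$$

Given any $\epsilon,\Gamma>0$, we thus have, close enough to this limit,

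$$
\Omega_s\ge\sum\Big[(1-\epsilon)\Big(\frac{JC}4e_1^2+\frac J{4C}e_3^2\Big)+\frac g2V+\Gamma(e_1-e_2)^2\Big].\tag{C1}
$$

We apply Finsler's lemma at $s=1$, $\epsilon=0$. For $q\ne0$, the condition $e_1=e_2$ forces $\xi=\nu$. The form is then the $(\nu,y)$ block of (B1) at $m=0$, which is positive definite. For $q=0$ the form is

$$
\frac{K_c-g}2\,y^2+\frac g2(2\nu-\xi)^2+\Big(\frac{K_c}{2C^2}-g\Big)(\nu-\xi)^2 .
$$

This is positive definite, since (9) gives $g<K_c/(1+C)\le K_c/(2C^2)$. So (C1) is positive definite for some $\Gamma$, and it remains so for small $\epsilon$ and $1-s$. Hence there is a $\delta'>0$ such that $\Omega_s\ge0$ whenever $1-s$ and all $d_l$ are below $\delta'$.

**General fields.** Suppose that there are rings with $\Omega_s<0$ along a sequence $s\to1$. By repeating them and minimizing again, we may take them to be minimizers of diverging length. They are uniformly bounded, as in (B4). Each has a rung with $d\ge\delta'$, which we place at $l=0$. A subsequence converges to a minimal sequence for $s=1$.

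Compare this limit on $[-R,R]$ with the Meissner state, close the segment through a rung $M$, and apply (7). This gives

$$
c\sum_{|l|\le R}(\nu^2+\xi^2+y^2)\le B(d_{-R}^2+d_R^2).
$$

The right side is bounded, so the series converges and $d_{\pm R}\to0$. The series then vanishes, which contradicts $d_0\ge\delta'$.

Applying this result at a slightly larger coupling gives $g<g_*(s)$ for $s$ near 1. By (7), the waves (3) are then the only ground states. The formula for $\Delta^2$ follows by expanding (5), using $dK_s/ds=K_c/C^2$ at $s=1$. ∎

## Appendix D: The first-order transition

Let $K=K_M$ and $m>0$, and assume (11). The roots $r$ of (B2) are then not real. Writing $\lambda+\lambda^{-1}=2(1-r)$, the decaying modes of the $(\nu,y)$ block are proportional to $\lambda^l$ and $\lambda^{*l}$, with $|\lambda|<1$ and $\lambda$ not real.

### 1. Every tail attracts its mirror image

A *tail* is a bounded sequence $Y_l$, $l\ge0$, that solves the stationarity equations of $h_2$ for $l\ge1$. It decays exponentially. Let $\mathcal T=\sum_{l\ge0}h_2(Y_l,Y_{l+1})$.

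**Lemma 1.** *For every nonzero tail there is a finite sequence from $Y_0$ to $PY_0$ whose $h_2$-energy is less than $2\mathcal T$.*

*Proof.* The two blocks of $h_2$ decouple. We construct a sequence with $D$ bonds in each.

In the $z$ block take $z_{\min(l,D-l)}$. This omits the far part of both tails, where all terms are nonnegative. For every $D\geq 1$ it lowers the energy, strictly unless $z\equiv0$.

Now let $Y$ be a nonzero tail of the $(\nu,y)$ block, and put $\pi_l=\partial_1h_2(Y_l,Y_{l+1})$. Write the energy of a sequence $Z$ on $[i,j]$ as $\frac12(Z,Z)$, with a symmetric bilinear form. Stationarity gives

$$
(Y,Z)=\pi_i\cdot Z_i-\pi_j\cdot Z_j .\tag{D1}
$$

In particular $2\mathcal T=\pi_0\cdot Y_0$.

The mirror image $\tilde Y_l=PY_{D-l}$ is also stationary. The equality $(Y,\tilde Y)=(\tilde Y,Y)$ on subintervals shows that

$$
W_{i+j}=\pi_i\cdot PY_j+\pi_j\cdot PY_i
$$

depends only on $i+j$. Taking $i=0$ gives $W_D={\rm Re}(A\lambda^D)$ for some complex $A$.

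We show that $A\ne0$. The tails form a two-dimensional space, spanned by $Y$ and its shift because $\lambda$ is not real. If $W$ vanished identically, every tail would therefore satisfy $\pi_0\cdot PY_0=0$.

A tail with $Y_0=0$ has zero energy, and so vanishes by positivity. Hence some tail starts at $(\nu,y)=(1,0)$. For this tail $\pi_0\cdot PY_0=2\mathcal T$ is the energy of its mirror-symmetric extension to $\mathbb Z$, which is positive. Thus $A\neq0$.

Finally take $Y+\tilde Y$ on $[0,D]$, with the end values reset to $Y_0$ and $PY_0$. By (D1) its energy is

$$
2\mathcal T-W_D+O(|\lambda|^{2D}).
$$

The bounded sequence $W_D/|\lambda|^D$ has zero mean and positive mean square. It therefore exceeds a positive constant for infinitely many $D$. A large such $D$ proves the lemma. ∎

### 2. Every excursion has a finite cost

An *excursion* is a finite sequence from $M$ to $M$ that contains a core. It can be closed into a ring, so its energy is nonnegative.

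**Lemma 2.** *All excursions have energy at least some $\sigma>0$.*

*Proof.* Suppose that excursions $X^j$ have energies tending to zero. Extend them by $M$ and place the last core at $l=0$. No local change lowers their energy by more than $o(1)$. They are therefore bounded as in (B4), and a subsequence converges to a minimal sequence $X$ with $d_0\ge\delta$.

Cutting at $l=1$ and using (B3) bounds $\sum_{l\ge1}d_l^2$. Thus $d_l\to0$ in the limit sequence. By Appendix B2, $d_l$ is not eventually zero.

Choose $i\to\infty$ such that $d_i=\max_{l\ge i}d_l$. Along a subsequence, the coordinates of $X_{i+l}$ divided by $d_i$ converge to a nonzero tail $Y$.

Take the sequence given by Lemma 1, multiply it by $d_i$, and set its ends to $X^j_i$ and $PX^j_i$. Use it as a bridge between the part $l\le i$ of $X^j$ and the mirror image of that part. The result can be closed into a ring, so its energy is nonnegative. By (B3), the part $l\ge i+R$ of $X^j$ has energy at least $-Bd_{i+R}^2$. Letting $j\to\infty$ gives

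$$
E_{\rm bridge}\ge2\sum_{l=i}^{i+R-1}h(X_l,X_{l+1})-2Bd_{i+R}^2 .
$$

Divide by $d_i^2$, let $i\to\infty$, and then let $R\to\infty$. We find that the bridge has $h_2$-energy at least $2\mathcal T$, which contradicts its choice. ∎

### 3. Proof of Theorem 3

Consider a ring with at least one core and with $N_b$ gaps. Let $G$ be the sum of $d_l^2$ over the gaps. We write $\Omega_M$ for $\Omega$ at $K=K_M$.

Cutting at both ends of each gap and using (B3) gives

$$
cG\le\Omega_M+BN_b .
$$

Cutting instead at the smallest $d_l$ of each gap and using Lemma 2 gives

$$
\sigma N_b\le\Omega_M+BG/L .
$$

For a large fixed $L$, these combine to $\Omega_M\ge c(N_b+G)$.

At $K=K_M-\epsilon$ we have $\Omega=\Omega_M-\epsilon\sum w$. Also $w\le Bd^2$ on quiet rungs and $w\le2\rho$ everywhere. For small $\epsilon$, a state with $\Omega<0$ must therefore contain a core, by (B3). It also satisfies

$$
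N_b+\Omega_M\le B\epsilon\sum_{\rm bundles}\rho ,\tag{D2}
$$

where the sum runs over the whole ring if $N_b=0$. This proves Theorem 3. ∎

### 4. Proof of Theorem 2(c)

For each small $\epsilon$, take a ring minimizer with $\Omega<0$. Its density is uniformly bounded. Replace each gap by a single rung $M$, which raises the energy by at most $BN_b$.

By (D2), the new ring has energy $O(\epsilon)$ per rung at $K_M$. A fraction at least $1/(2L)$ of its rungs are cores. As $\epsilon\to0$, a subsequence of the translation averages converges to a bulk ground state at $K_M$ that is not the Meissner state. The transition is therefore of first order.

By (B5) this state has $\langle y^2\rangle>0$, and hence $w_0\equiv\langle w\rangle>0$. Use it as a trial state at $K<K_M$. Any bulk ground state there obeys

$$
-(K_M-K)\langle w\rangle\le\omega\le-(K_M-K)w_0 ,
$$

so $\langle w\rangle\ge w_0$. Every limit as $K\uparrow K_M$ is thus a bulk ground state other than the Meissner state. By (B5), $\langle y^2\rangle$ stays away from zero.

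For the chiral current, write ${\rm Re}\,t=Ca+Sb$ as in (1). Then $\langle a\rangle\le\langle\rho\rangle$, and $\omega\le0$ implies $2JS\langle b\rangle\ge K\langle w\rangle$. Consequently

$$
j_c=\frac{J\langle Sa-Cb\rangle}{\langle\rho\rangle}\le JS-\frac{Kw_0}{2T\langle\rho\rangle}.
$$

The Meissner value is $JS$ and $\langle\rho\rangle$ is bounded, so $j_c$ jumps. ∎

## Appendix E: Continuity at strong interactions

Suppose that the transition is of first order along a sequence $g_j\to\infty$. By (9), $K_M(g_j)$ tends to a limit $K>0$. Since $\Omega$ increases with $K$ and $g$, one $\delta$ serves in (B3) for all large $j$. Constants below do not depend on $j$.

By (B3), a bulk ground state other than the Meissner state has cores with positive probability. By Poincaré recurrence, there is a strongly minimal sequence $X^j$ with a core at $l=0$ and infinitely many cores to its right.

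**Step 1: the phase-only limit.** By (B4), any limit of translates of the $X^j$ has $\nu=z=0$. It is strongly minimal for (8). Indeed, the terms proportional to $g$ are nonnegative, and they vanish in the interior of competitors with $\nu=z=0$.

The angle $\vartheta$ is defined modulo $\pi$. Choose it so that $|\nabla\vartheta-\phi/2|\le\pi/2$. On this interval $f$ is strictly convex and $f(0)=0$. Three facts follow.

1. If two consecutive angles lie in $\pi\mathbb Z$, the sequence is the Meissner state. This is because the stationarity equation determines each step from the previous one, $f'$ being injective.
2. If one angle lies in $\pi\mathbb Z$, duplicating that rung costs nothing and preserves minimality. Fact 1 then applies.
3. No step jumps over a point of $\pi\mathbb Z$. Inserting that point would lower the energy, since $f(a)+f(b)<f(a+b)$ when $ab>0$.

The limit of $X^j$ is not the Meissner state, so its angles stay in one interval of length $\pi$. Minimality bounds the energy of its segments from above. Since $f(a)\ge f'(0)a$, it follows that $\sum\sin^2\vartheta_l<\infty$.

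For large $j$, the sequence $X^j$ therefore passes close to $M$ between two cores. Move the minimum of $d_l+d_{l+1}$ between these cores to $l=0$, and call its value $\varepsilon_j$. Then $\varepsilon_j\to0$, and $\varepsilon_j>0$ by Appendix B2. By Fact 1, the two cores recede to $\pm\infty$.

**Step 2: a growth bound.** We have

$$
g(|\nu_l|+|z_l|)\le B(d_{l-1}+d_l+d_{l+1}).\tag{E1}
$$

Near $M$ this follows from stationarity in $\nu_l$ and $z_l$. Elsewhere it follows from the DNLSE, which bounds $g(\nu\pm z)\psi_{l,p}$, while $|\psi_{l,p}|^2\to\frac12$.

By Fact 1 and compactness, for large $j$ smallness of $d_{l-1}$ and $d_l$ forces $d_{l+1}$ to be small. Stationarity in $y_l$ then controls $y_{l+1}$, because $\partial_y\partial_{y'}h_2=-JC/2\ne0$. Together with (E1), this gives

$$
d_{l+1}\le B\,(d_{l-1}+d_l+d_{l+2}/g).
$$

When $d_{l-1}$ or $d_l$ is not small, this inequality holds by boundedness.

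Take $B\ge1$ and let $\Lambda=\sup_{l\ge0}(8B)^{-l}d_l$. For large $g$, every term with $l\ge2$ is at most $\Lambda/2$, so $\Lambda\le\varepsilon_j$. The mirror argument applies on the left. Hence

$$
d_l\le(8B)^{|l|+1}\varepsilon_j .
$$

**Step 3: linearization.** Divide the coordinates of $X^j$ by $\varepsilon_j$ and pass to a limit. By (E1) the limit has $\nu=z=0$. It satisfies $|y_l|+|y_{l+1}|\ge1$ for all $l$, and it is strongly minimal for

$$
h_2=\frac{JC}4(\nabla y)^2+\frac K4\{y^2\}.
$$

Therefore $y_l=A_+e^{\kappa l}+A_-e^{-\kappa l}$, with $\cosh\kappa=1+K/(JC)$ and $A_+A_-\ne0$.

Join $a=y_{-R}$ to $b=y_R$ with $D=2R+i$ bonds. Up to a positive factor, the least energy is

$$
\frac{(a^2+b^2)\cosh\kappa D-2ab}{\sinh\kappa D}=a^2+b^2-4A_+A_-e^{-\kappa i}+o(1)\qquad(R\to\infty).
$$

One of $i=\pm1$ gives a lower energy than $i=0$. This contradicts strong minimality and proves Theorem 2(d). ∎

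## Appendix F: Ground states of long rings

In the biased-ladder case we use (7). For $K>K_M(g)$, continuity of $K_M$ allows us to lower both $K$ and $g$ slightly while keeping $\Omega\ge0$. Together with (4), this gives

$$
\Omega\ge c\Big[\mathcal K_1+\sum(w+\nu^2)\Big]\quad\text{on all rings.}\tag{F1}
$$

Take the wave (3), with $s=1$ in the Meissner case, and move its wavevector to the nearest allowed value. This costs $O(1/N_s)$. By (7) or (F1), every bond of a ground state is then within $O(N_s^{-1/2})$ of a bond of (3). For $s<1$ the same sign in (3) occurs all round the ring, since a change of sign requires $|\eta|\ge c$.

Put $k_l=\arg(u_{l+1}/u_l)$. As local coordinates we use $(\nu,y,z,k)_l$ in the Meissner case and $(\nu,\xi,y,k)_l$ in the biased case.

The bounds (7) and (F1) hold for every $\Phi$, and hence for unconstrained $k_l$. They show that the Hessian at (3) is at least a positive constant. The energy is a sum of smooth nearest-neighbour terms. It is therefore strictly convex on a ball in the maximum norm whose radius does not depend on $N_s$.

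For large $N_s$ a ground state lies in this ball. Replace each of its coordinates by its average over the ring. This preserves $\sum\rho_l$ and $\sum k_l$, and thus the particle number and the boundary condition. By translation invariance and strict convexity, it lowers the energy unless the coordinates were already constant. The ground state is therefore a plane wave. ∎
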